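\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Exact suprema and extremals for Trudinger-Moser inequalities]
{Exact suprema and classification of extremals for Trudinger-Moser inequalities for holomorphic functions in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the supremum in the Trudinger-Moser inequality for holomorphic functions on the unit sphere and the unit ball of $\C^n$, for every $n$ and every exponent up to and including the critical one. On the sphere the critical case reads
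\[
\sup_{f(0)=0,\ \|f\|\le1}\int_{\Sp^{2n-1}}e^{n|f|^2}d\sigma=\sum_{m=0}^\infty\frac{n^m}{n(n+1)\cdots(n+m-1)},
\]
where $\|\cdot\|$ is the M\"obius invariant Dirichlet norm. The extremals are exactly the linear functions of norm one. The case of the circle is the Andreev-Matheson conjecture, recently proved by Frank and Ivanisvili. We also prove stability with the optimal power of the distance to the extremals, which is six on the circle and four in all other cases, and we find the exponent $p$ that decides whether the extremals survive a small $L^p$ perturbation. The main tool is a comparison principle for level sets, valid for all finite orthonormal systems in the Dirichlet space of the disc. It is proved by extending the system with Blaschke products.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{R}^2$ be a bounded domain. A function in $H_0^1(\Omega)$ may be unbounded, but Trudinger \cite{Tru} showed that its square is exponentially integrable, and Moser \cite{Mos} found the range of exponents for which the bound is uniform:
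\begin{equation}\label{TM}
\sup_{u\in H^1_0(\Omega),\ \|\nabla u\|_{L^2}\le1}\int_\Omega e^{\beta u^2}dx<\infty\quad\text{if and only if}\quad\beta\le4\pi .
\end{equation}
The critical exponent has since been determined in many other settings. On the unit sphere of $\C^n$ this was done by Cohn and Lu \cite{CL} for first order energies, both for smooth and for holomorphic functions. Branson, Fontana and Morpurgo \cite{BFM} treated higher order energies, including the conformally invariant energy of CR-pluriharmonic functions.

Once the exponent is known, one asks whether the supremum is attained, which functions attain it, and what its value is. For \eqref{TM} the first question was answered by Carleson and Chang \cite{CC} on the disc and by Flucher \cite{Flu} on general domains; see Lin \cite{Lin} for higher dimensions. The answer is sensitive to lower order terms, as shown by Pruss \cite{Pru}, Mancini and Thizy \cite{MT} and Thizy \cite{Thi}. Our starting point is the work of Chen, Jiang, Lu and Zhu \cite{CJLZ}, who subtracted $\lambda|u|^p$ from the critical integrand. They proved that an extremal exists for every $\lambda$ when $p>2$, and ceases to exist beyond a finite value of $\lambda$ when $1\le p\le2$.

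These arguments compare the supremum with the level of concentrating sequences, and they identify neither the supremum nor the extremals. Much less is known about those two questions. On the disc, Li and Sun \cite{LS} recently gave a computer-assisted proof that the extremal of \eqref{TM} at $\beta=4\pi$ is unique up to sign and quadratically stable, together with a numerical enclosure of the supremum; see also \cite{ADOMR} for stability. No closed form is known.

There is one classical case with an explicit extremal. Answering a question of Moser, Chang and Marshall \cite{CM} proved that
\begin{equation}\label{CM}
\frac1{2\pi}\int_0^{2\pi}e^{|f(e^{i\theta})|^2}d\theta\le C
\end{equation}
for all holomorphic $f$ on the unit disc $\D$ with $f(0)=0$ and $\int_\D|f'|^2dA\le\pi$. Andreev and Matheson \cite{AM} conjectured in 1994 that the best constant is $e$, attained at $f(z)=z$; see also \cite{MP}. Frank and Ivanisvili \cite{FI} proved this conjecture in October 2026.

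It is natural to ask whether this is a special feature of the circle, or whether the inequalities for area integrals and in higher dimensions can be solved as well. In this paper we solve them for holomorphic functions in every dimension.

Let $\B$ be the unit ball of $\C^n$, let $\Sp$ be its boundary, and let $\sigma$ be the rotation invariant probability measure on $\Sp$. For $\alpha>n$, let $\nu_\alpha$ be the probability measure on $\B$ with density proportional to $(1-|z|^2)^{\alpha-n-1}$, and put $\nu_n=\sigma$. Thus $\nu_{n+1}$ is normalized Lebesgue measure. Integrals against $\sigma$ refer to radial boundary values. The M\"obius invariant Dirichlet space $\cD_n$ consists of the holomorphic functions $f=\sum_\gamma c_\gamma z^\gamma$ on $\B$ with
\[
f(0)=0,\qquad \|f\|^2:=\sum_\gamma|\gamma|\,\frac{\gamma!}{|\gamma|!}\,|c_\gamma|^2<\infty .
\]
For $n=1$ this is $\|f\|^2=\frac1\pi\int_\D|f'|^2dA$. We write
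\[
\cL=\{\zeta_1z_1+\dots+\zeta_nz_n:\ \zeta\in\Sp\},\qquad d(f)=\min_{\ell\in\cL}\|f-\ell\|,
\]
and $(\alpha)_m=\alpha(\alpha+1)\cdots(\alpha+m-1)$, with $(\alpha)_0=1$. The following is our main result.

\begin{theorem}\label{th1}
Let $n\ge1$ and $\alpha\ge n$. For $0<\beta\le\alpha$,
\begin{equation}\label{main}
\sup_{f\in\cD_n,\ \|f\|\le1}\int e^{\beta|f|^2}d\nu_\alpha=S(\alpha,\beta):=\sum_{m=0}^\infty\frac{\beta^m}{(\alpha)_m},
\end{equation}
and $f$ attains the supremum if and only if $f\in\cL$. For $\beta>\alpha$ the supremum is infinite.
\end{theorem}

The case $n=\alpha=1$ is the theorem of \cite{FI}. As far as we know, neither the critical supremum nor its extremals had been found in any other case. Two cases deserve to be written out. For $n=1$ and $\alpha=\beta=2$ we obtain Moser's functional with Moser's exponent: if $u$ is holomorphic on $\D$, has mean zero and satisfies $\|\nabla u\|_{L^2(\D)}\le1$, then
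\begin{equation}\label{area}
\int_\D e^{4\pi|u|^2}dA\le\frac\pi2\,(e^2-1).
\end{equation}
Next let $\alpha=\beta=n$. The conformally invariant operator of \cite{BFM} acts on holomorphic functions as $\mathcal A=R(R+1)\cdots(R+n-1)$, where $R=\sum z_j\partial_{z_j}$, and $\int_\Sp\bar f\mathcal Af\,d\sigma=(n-1)!\,\|f\|^2$. Hence, if $f(0)=0$ and $\int_\Sp\bar f\mathcal Af\,d\sigma\le1$, then
\begin{equation}\label{sphere}
\int_\Sp e^{n!\,|f|^2}d\sigma\le\frac{(n-1)!}{n^{n-1}}\Big(e^n-\sum_{j=0}^{n-2}\frac{n^j}{j!}\Big).
\end{equation}
Both constants are attained. Since $|\re f|\le|f|$, \eqref{sphere} also gives an explicit, though not optimal, bound in the inequality for real CR-pluriharmonic functions.

For $\alpha>1$ the critical exponent $\beta=\alpha$ is supercritical for \eqref{CM}, so \eqref{main} cannot be obtained by applying \eqref{CM} on concentric circles. We deduce it from a stronger statement about level sets. For $E\subset\D$ let $|E|_h=\frac1\pi\int_E(1-|z|^2)^{-2}dA$ denote the hyperbolic area.

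\begin{theorem}\label{th2}
Let $f_1,\dots,f_N$ be orthonormal in $\cD_1$, and set
\[
W=\sum_{j=1}^N|f_j|^2,\qquad W_N=\sum_{j=1}^N\frac{|z|^{2j}}j .
\]
Then for every $t>0$,
\begin{equation}\label{level}
\big|\{(1-|z|^2)e^{W}>e^{-t}\}\big|_h\le\big|\{(1-|z|^2)e^{W_N}>e^{-t}\}\big|_h .
\end{equation}
Consequently $\int e^{\beta W}d\nu_\alpha\le\int e^{\beta W_N}d\nu_\alpha$ whenever $\alpha\ge1$ and $0<\beta\le\alpha$. In particular, on the unit circle $\T$,
\begin{equation}\label{ortho}
\int_\T\exp\Big(\sum_{j=1}^N|f_j|^2\Big)d\sigma\le\exp\Big(1+\frac12+\dots+\frac1N\Big).
\end{equation}
\end{theorem}

All of these are equalities for $f_j=z^j/\sqrt j$. Our remaining results concern the critical exponent, for which we write
\[
J(f)=\int e^{\alpha|f|^2}d\nu_\alpha,\qquad S_\alpha=S(\alpha,\alpha).
\]
In contrast with the quadratic stability found in \cite{BE,LS}, the maximum of $J$ is degenerate.

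\begin{theorem}\label{th3}
Let $\alpha\ge n\ge1$. Put $\kappa=4$ if $\alpha>1$, and $\kappa=6$ if $\alpha=1$. There is $c>0$, depending only on $\alpha$, such that
\[
S_\alpha-J(f)\ge c\,d(f)^\kappa\qquad\text{for all }f\in\cD_n\text{ with }\|f\|\le1 .
\]
In neither case can $\kappa$ be replaced by a smaller number.
\end{theorem}

Quartic stability was found earlier for certain Sobolev inequalities by Frank \cite{Fra}. Because of the degeneracy, an arbitrarily small perturbation of the kind studied in \cite{CJLZ} can move the extremals. Set
\[
S_\alpha(\lambda,p)=\sup_{f\in\cD_n,\ \|f\|\le1}\int\big(e^{\alpha|f|^2}-\lambda|f|^p\big)d\nu_\alpha,\qquad p_\alpha=1+\sqrt{1+8\alpha}.
\]

\begin{theorem}\label{th4}
Let $\alpha\ge n\ge1$ and $1\le p<\infty$. There is $\lambda_0>0$ such that for $|\lambda|<\lambda_0$ the supremum $S_\alpha(\lambda,p)$ is attained, and the following hold.
\begin{enumerate}
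\item If $\lambda(p-p_\alpha)>0$, then the set of extremals is $\cL$, and
\[
S_\alpha(\lambda,p)=S_\alpha-\lambda\,\frac{\Gamma(\alpha)\Gamma(1+p/2)}{\Gamma(\alpha+p/2)} .
\]
\item If $\lambda(p-p_\alpha)<0$, then no element of $\cL$ is an extremal.
\end{enumerate}
\end{theorem}

We now describe the method. It uses holomorphy in an essential way and does not give the value of the real supremum \eqref{TM}. Replacing each homogeneous part of $f$ by its norm reduces \eqref{main} to the disc, with the same $\alpha$. The sphere of $\C^n$ thus leads to the weight $(1-|z|^2)^{n-2}$, which is why the circle alone does not suffice. On the disc, $\log\frac1{1-|z|^2}$ is the sum of $|e_k(z)|^2$ over any orthonormal basis $(e_k)$ of $\cD_1$. An upper bound for $|f|^2$ therefore follows from lower bounds for functions orthogonal to $f$. By the Borsuk-Ulam theorem, we can choose the $k$-th of these functions to be a normalized Blaschke product of degree at most $k$. The logarithm of the modulus of such a product is minus a Green potential of mass at most $k$, and the isoperimetric inequality controls the set where that potential is large.

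Both ingredients have a history. The use of the Borsuk-Ulam theorem on Blaschke products comes from the work of Fisher and Micchelli \cite{FM} on $n$-widths. The estimate for potentials is the hyperbolic form of a classical argument of Talenti \cite{Tal}. Isoperimetric estimates for level sets of weighted holomorphic functions were developed by Nicola and Tilli \cite{NT} in the Fock space and by Kulikov \cite{Kul} in Bergman and Hardy spaces. What is new here is the use of an infinite orthogonal system of Blaschke products in Bessel's inequality.

Section 2 contains preliminaries and the reduction to the disc. Theorems \ref{th2} and \ref{th1} are proved in Section 3, and Theorems \ref{th3} and \ref{th4} in Section 4. One Taylor expansion is deferred to the Appendix.

The letters $c$ and $C$ stand for positive constants that do not depend on the functions being estimated.

\section{Preliminary results and the reduction to the unit disc}

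In this section we collect the identities that we need, reduce the problem to $n=1$, and dispose of the case $\beta>\alpha$. When the dimension matters we write $\nu_{n,\alpha}$ for $\nu_\alpha$.

The monomials are orthogonal in $L^2(\nu_\alpha)$, and
\begin{equation}\label{mom}
\int|z^\gamma|^2d\nu_\alpha=\frac{\gamma!}{(\alpha)_{|\gamma|}};
\end{equation}
see \cite[Lemma 1.11]{Zhu}. Comparing moments, we see that the image of $\nu_{n,\alpha}$ under $z\mapsto z_1$ is $\nu_{1,\alpha}$. The norm and the measures are invariant under unitary changes of variables. Hence \eqref{mom} gives
\begin{equation}\label{linear}
\int e^{\beta|\ell|^2}d\nu_\alpha=S(\alpha,\beta)\qquad(\ell\in\cL).
\end{equation}

Let $\Pi_kF$ denote the homogeneous part of degree $k$ of a holomorphic function $F$. The Bombieri norm \cite{BBEM} of a homogeneous polynomial $P=\sum_{|\gamma|=k}c_\gamma z^\gamma$ is defined by $[P]^2=\sum\frac{\gamma!}{k!}|c_\gamma|^2$. With this notation,
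\begin{equation}\label{norms}
\|f\|^2=\sum_{k\ge1}k\,[\Pi_kf]^2,\qquad\int|F|^2d\nu_\alpha=\sum_{k\ge0}\frac{k!}{(\alpha)_k}[\Pi_kF]^2 .
\end{equation}
For $\alpha=n$ the second identity holds whenever its right side is finite, that is, for $F$ in the Hardy space $H^2$. By \eqref{norms}, the embedding $\cD_n\subset L^2(\nu_\alpha)$ is compact. We also note that
\begin{equation}\label{dist}
d(f)^2=\|f\|^2+1-2[\Pi_1f].
\end{equation}

\begin{lemma}\label{reduce}
For $f\in\cD_n$ define $f^*(w)=\sum_{k\ge1}[\Pi_kf]\,w^k$, $w\in\D$. Then $\|f^*\|=\|f\|$, $d(f^*)=d(f)$, and
\[
\int e^{\beta|f|^2}d\nu_{n,\alpha}\le\int e^{\beta|f^*|^2}d\nu_{1,\alpha}\qquad(\alpha\ge n,\ \beta>0).
\]
Conversely, passing from $\varphi\in\cD_1$ to $\varphi(z_1)\in\cD_n$ preserves the norm, the distance $d$ and these integrals.
\end{lemma}

\begin{proof}
Only the inequality needs proof. Write a homogeneous polynomial of degree $k$ as $P=\sum t_{i_1\dots i_k}z_{i_1}\cdots z_{i_k}$ with a symmetric tensor $t$. Then $[P]$ is the Euclidean norm of $t$. The tensor of a product is the symmetrization of the tensor product, and symmetrization is an orthogonal projection. This gives the well-known inequality $[P_1P_2]\le[P_1][P_2]$. Therefore
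\[
[\Pi_k(f^m)]\le\sum_{k_1+\dots+k_m=k}[\Pi_{k_1}f]\cdots[\Pi_{k_m}f],
\]
and the right side is the $k$-th Taylor coefficient of $(f^*)^m$. This function lies in $H^2$, since $\cD_1\subset H^r$ for all $r<\infty$. The weights in \eqref{norms} do not depend on $n$, so $\int|f|^{2m}d\nu_{n,\alpha}\le\int|f^*|^{2m}d\nu_{1,\alpha}$. Multiply by $\beta^m/m!$ and sum over $m$.
\end{proof}

The space $\cD_1$ has the reproducing kernel $K_a(z)=\log\frac1{1-\bar az}$. Bessel's inequality, applied to $K_z$, says that every orthonormal system $(e_k)$ in $\cD_1$ satisfies
\begin{equation}\label{bessel}
\sum_k|e_k(z)|^2\le\log\frac1{1-|z|^2}\qquad(z\in\D).
\end{equation}

\begin{lemma}\label{super}
If $\beta>\alpha$, the supremum in \eqref{main} is infinite.
\end{lemma}

\begin{proof}
By Lemma \ref{reduce} we may take $n=1$. From \eqref{norms} and the Cauchy-Schwarz inequality, $(1-|a|^2)^\alpha|F(a)|^2\le\int|F|^2d\nu_\alpha$ for $a\in\D$. Applying this to all powers of $f=K_a/\|K_a\|$ and summing, we get
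\[
\int e^{\beta|f|^2}d\nu_\alpha\ge(1-|a|^2)^\alpha e^{\beta|f(a)|^2}=(1-|a|^2)^{\alpha-\beta}.
\]
Now let $|a|\to1$.
\end{proof}

A Blaschke product of degree $k\ge0$ is a function $B(z)=e^{i\theta}\prod_{j=1}^k\frac{z-a_j}{1-\bar a_jz}$ with $a_j\in\D$. On $\T$ it satisfies
\[
|B|=1,\qquad\frac{zB'}B=|B'|=\sum_{j=1}^k\frac{1-|a_j|^2}{|z-a_j|^2}.
\]
For functions that are holomorphic near $\overline\D$, the inner product of $\cD_1$ is $\langle g,h\rangle=\int_\T g\,\overline{zh'}\,d\sigma$. Hence, if $B(0)=0$ and $h$ is a polynomial with $h(0)=0$, then
\begin{equation}\label{blas}
\|B\|^2=k,\qquad\langle hB,B\rangle=\sum_{j=1}^kh(a_j),\qquad\|hB\|^2=\|h\|^2+\int_\T|h|^2|B'|\,d\sigma .
\end{equation}

\section{The exact supremum and the classification of extremals}

In this section we prove Theorems \ref{th2} and \ref{th1}. We work in dimension $n=1$ until the last proof.

\subsection{Orthogonal Blaschke products}

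We use the theorem of Carath\'eodory and Fej\'er \cite{CF} in the following form. Let $\xi\in\C^k\setminus\{0\}$. Among the bounded holomorphic functions on $\D$ whose first $k$ Taylor coefficients are $\xi_0,\dots,\xi_{k-1}$, exactly one has the least supremum norm. It equals $|\xi|_*\,b_\xi$, where $|\xi|_*$ is that least norm and $b_\xi$ is a Blaschke product of degree at most $k-1$. The next lemma follows the idea of \cite{FM}.

\begin{lemma}\label{borsuk}
Let $k\ge1$ and $g_1,\dots,g_{k-1}\in\cD_1$. There is a Blaschke product $B$ with $B(0)=0$ and $1\le\deg B\le k$ that is orthogonal in $\cD_1$ to $g_1,\dots,g_{k-1}$.
\end{lemma}

\begin{proof}
By uniqueness, $b_{-\xi}=-b_\xi$. The function $|\cdot|_*$ is a quotient norm on $\C^k$, hence continuous. Suppose that $\xi^{(i)}\to\xi\ne0$. Every locally uniform limit of a subsequence of $b_{\xi^{(i)}}$ is bounded by $1$ and has the initial coefficients $\xi/|\xi|_*$, so it equals $b_\xi$. By Montel's theorem, $b_{\xi^{(i)}}\to b_\xi$ locally uniformly. Since $\|zb_{\xi^{(i)}}\|^2\le k$ by \eqref{blas}, it follows that $zb_{\xi^{(i)}}\rightharpoonup zb_\xi$ in $\cD_1$. Thus
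\[
\xi\mapsto\big(\langle zb_\xi,g_1\rangle,\dots,\langle zb_\xi,g_{k-1}\rangle\big)
\]
is an odd continuous map from the unit sphere of $\C^k$, which has dimension $2k-1$, to $\mathbb{R}^{2k-2}$. By the Borsuk-Ulam theorem it vanishes at some $\xi$. Take $B=zb_\xi$.
\end{proof}

\subsection{Level sets of Green potentials}

The hyperbolic isoperimetric inequality (see \cite{Oss}) states that every smoothly bounded open set $E\Subset\D$ satisfies
\begin{equation}\label{iso}
\Big(\int_{\partial E}\frac{|dz|}{1-|z|^2}\Big)^2\ge4\pi^2\,|E|_h\,(1+|E|_h).
\end{equation}
For the centered discs, $|\{|z|^2<x\}|_h=x/(1-x)$.

\begin{lemma}\label{green}
Let $V(z)=\sum_jc_j\log\big|\frac{1-\bar a_jz}{z-a_j}\big|$ be a finite or countable sum with $a_j\in\D$, $c_j>0$ and $\sum_jc_j\le1$. Then
\[
|\{V>s\}|_h\le\frac1{e^{2s}-1}\qquad(s>0).
\]
\end{lemma}

\begin{proof}
The sets $\{V>s\}$ for the partial sums increase to the set for the full sum, so we may assume that the sum is finite and nonempty. Then $V\to0$ at $\T$, and $a(s)=|\{V>s\}|_h$ is finite, positive and nonincreasing. For almost every $s$ the set $\{V>s\}$ has smooth boundary $\{V=s\}$. It contains all the poles, so Green's formula and the coarea formula give
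\[
\int_{\{V=s\}}|\nabla V|\,|dz|=2\pi\sum_jc_j\le2\pi,\qquad
\int_{\{V=s\}}\frac{|dz|}{|\nabla V|(1-|z|^2)^2}\le-\pi a'(s)
\]
for almost every $s$. By the Cauchy-Schwarz inequality and \eqref{iso}, $-a'\ge2a(1+a)$ almost everywhere. So the nonnegative nondecreasing function $\log(1+1/a(s))$ has derivative at least $2$ almost everywhere, and it is therefore at least $2s$.
\end{proof}

\subsection{The comparison principle}

For an orthonormal system $f_1,\dots,f_N$ put
\[
U(z)=\log\frac1{1-|z|^2}-W(z),\qquad T_N(x)=\sum_{k>N}\frac{x^k}k .
\]
Then $U\ge0$ by \eqref{bessel}, and $U=T_N(|z|^2)$ when $W=W_N$. The function $T_N$ is an increasing bijection from $(0,1)$ onto $(0,\infty)$. Hence \eqref{level} is equivalent to
\begin{equation}\label{level2}
|\{U<T_N(x)\}|_h\le\frac x{1-x}\qquad(0<x<1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th2}]
For $k=N+1,N+2,\dots$ in turn, Lemma \ref{borsuk} gives a Blaschke product $B_k\in\cD_1$ of degree at most $k$ that is orthogonal to the $k-1$ functions
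\[
f_1,\dots,f_N,\ B_{N+1},\dots,B_{k-1}.
\]
The functions $f_j$ and $B_k/\|B_k\|$ together form an orthonormal system, and $\|B_k\|^2\le k$. By \eqref{bessel},
\begin{equation}\label{key}
U(z)\ge\sum_{k>N}\frac{|B_k(z)|^2}k .
\end{equation}
Fix $x\in(0,1)$ and let $G_k=\frac1k\log\frac1{|B_k|}$. The inequality $y\ge1+\log y$, with $y=|B_k|^2/x^k$, gives
\[
\frac{|B_k|^2}k\ge\frac{x^k}k+x^k\Big(\log\frac1x-2G_k\Big).
\]
Summing over $k>N$ and using \eqref{key}, we obtain
\[
U\ge T_N(x)+\frac{x^{N+1}}{1-x}\Big(\log\frac1x-2V\Big),\qquad V:=(1-x)\sum_{k>N}x^{k-N-1}G_k,
\]
where $V$ may take the value $+\infty$. In particular,
\[
\{U<T_N(x)\}\subset\Big\{V>\frac12\log\frac1x\Big\}.
\]
Each $G_k$ is a sum of at most $k$ Green functions with coefficients $1/k$, and $V$ is a convex combination of the $G_k$. So Lemma \ref{green} applies to $V$, and it yields \eqref{level2}. This proves \eqref{level}.

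Next let $\alpha>1$ and $0<\beta\le\alpha$. For a measurable set $E\subset\D$ put
\[
\omega(E)=\frac{\alpha-1}\pi\int_E(1-|z|^2)^{\alpha-\beta-2}dA,
\]
and let $\Psi(a)$ be the value of $\omega$ on the centered disc of hyperbolic area $a$. The function $\Psi$ is strictly increasing. The density of $\omega$ with respect to hyperbolic area is radial and nonincreasing, so $\omega(E)\le\Psi(|E|_h)$. Since $e^{\beta W}d\nu_\alpha=e^{-\beta U}d\omega$, we get
\begin{equation}\label{cake}
\int e^{\beta W}d\nu_\alpha=\beta\int_0^\infty e^{-\beta t}\omega(\{U<t\})\,dt
\le\beta\int_0^\infty e^{-\beta t}\,\Psi\big(|\{U<t\}|_h\big)\,dt .
\end{equation}
For $W=W_N$ the sets $\{U<t\}$ are centered discs, and \eqref{cake} is an equality. Together with \eqref{level}, this gives $\int e^{\beta W}d\nu_\alpha\le\int e^{\beta W_N}d\nu_\alpha$.

It remains to treat the circle. Let $0<\beta\le1$, let $H_N=\sum_{j\le N}1/j$, and let $I(r)$ be the mean of $e^{\beta W}$ over $|z|=r$. As $e^{\beta W}$ is subharmonic, $I$ is nondecreasing. For every $\alpha>1$ we have $\nu_\alpha(\{|z|>r\})=(1-r^2)^{\alpha-1}$, and so
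\[
(1-r^2)^{\alpha-1}I(r)\le\int e^{\beta W}d\nu_\alpha\le\int e^{\beta W_N}d\nu_\alpha\le e^{\beta H_N}.
\]
Let $\alpha\downarrow1$ and then $r\uparrow1$. Fatou's lemma gives $\int_\T e^{\beta W}d\sigma\le e^{\beta H_N}=\int_\T e^{\beta W_N}d\sigma$.
\end{proof}

\subsection{Small level sets and proof of Theorem \ref{th1}}

For $N=1$ and $f_1=z$, the function $U$ vanishes to fourth order at the origin, and $\{U<t\}$ has area of order $\sqrt t$. We show that away from $\cL$ this area is only $O(t)$. The estimate is uniform and covers concentrating sequences, so no concentration level has to be computed.

\begin{lemma}\label{gap}
Let $\alpha>1$, $0<\beta\le\alpha$ and $0\le\theta<1$. There is $\eta>0$ such that
\[
\int e^{\beta|f|^2}d\nu_\alpha\le S(\alpha,\beta)-\eta
\]
for all $f\in\cD_1$ with $\|f\|=1$ and $|f'(0)|\le\theta$.
\end{lemma}

\begin{proof}
Let $U=\log\frac1{1-|z|^2}-|f|^2$. We claim that there are $C,t_0>0$, depending only on $\theta$, such that
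\begin{equation}\label{small}
|\{U<t\}|_h\le Ct\qquad(0<t<t_0).
\end{equation}
By the Cauchy-Schwarz inequality, $|f(z)|\le\theta|z|+T_1(|z|^2)^{1/2}$, and the last term is $O(|z|^2)$. Hence there are $c>0$ and $r_0\in(0,1)$, depending only on $\theta$, with $U(z)\ge c|z|^2$ for $|z|\le r_0$. The part of $\{U<t\}$ in this disc has hyperbolic area at most $Ct$.

Let $z,w$ be two points of $E=\{U<t\}\cap\{|z|>r_0\}$, labelled so that $|f(z)|\le|f(w)|$. For any $g\in\cD_1$, the function $g-\langle g,f\rangle f$ is orthogonal to $f$ and has norm at most $\|g\|$. So \eqref{bessel} gives the pointwise bound
\[
|g-\langle g,f\rangle f|\le\|g\|\,U^{1/2}.
\]
Take $g(\zeta)=\zeta\,\frac{\zeta-w}{1-\bar w\zeta}$, for which $\|g\|^2=2$ and $g(w)=0$. At $w$ the bound gives $|\langle g,f\rangle f(w)|\le\sqrt{2t}$. At $z$ it then gives $|g(z)|\le2\sqrt{2t}$. Therefore
\[
\Big|\frac{z-w}{1-\bar wz}\Big|^2\le\frac{8t}{r_0^2}.
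\]
This conclusion is symmetric in $z$ and $w$. Thus, for small $t$, a M\"obius automorphism of $\D$ maps $E$ into $\{|z|^2\le8t/r_0^2\}$. Hence $|E|_h\le Ct$, and \eqref{small} follows.

On the other hand, $a_*(t)=|\{T_1(|z|^2)<t\}|_h$ satisfies $a_*(t)\sim\sqrt{2t}$ as $t\to0$. After decreasing $t_0$, we have $|\{U<t\}|_h\le\frac12a_*(t)$ for $t<t_0$. For all other $t$ we have $|\{U<t\}|_h\le a_*(t)$ by \eqref{level}. By \eqref{cake} and \eqref{linear}, the lemma holds with
\[
\eta=\beta\int_0^{t_0}e^{-\beta t}\big(\Psi(a_*(t))-\Psi(\tfrac12a_*(t))\big)dt>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
The case $\beta>\alpha$ is Lemma \ref{super}, so let $\beta\le\alpha$. For $\|f\|=1$, Lemma \ref{reduce} and Theorem \ref{th2} with $N=1$ give
\[
\int e^{\beta|f|^2}d\nu_{n,\alpha}\le\int e^{\beta|f^*|^2}d\nu_{1,\alpha}\le\int e^{\beta|z|^2}d\nu_{1,\alpha}=S(\alpha,\beta).
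\]
Replacing $f$ by $sf$ with $0\le s<1$ strictly decreases the integral. In view of \eqref{linear}, this proves \eqref{main} and shows that every extremal has norm one.

If $f$ is an extremal, then so is $f^*$. For $\alpha>1$, Lemma \ref{gap} forces $[\Pi_1f]=1$, so $f\in\cL$ by \eqref{dist}. For $\alpha=n=1$, Jensen's inequality $\int e^{\beta|f|^2}d\sigma\le(\int e^{|f|^2}d\sigma)^\beta$ reduces the claim to $\beta=1$. That case is in \cite{FI}. It also follows from Proposition \ref{circle} below, whose proof does not use Theorem \ref{th1}.
\end{proof}

\section{Stability of the extremals and $L^p$ type perturbations}

In this section $\beta=\alpha$. We first expand the functionals near $z_1$. We then treat the circle, where the expansion to fourth order is inconclusive, by a separate argument.

\subsection{Expansions near a linear function}

Let $X=\{g\in\cD_n:\Pi_1g=0\}$, and for $g\in X$ put
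\[
f_g=\frac{z_1+g}{\sqrt{1+\|g\|^2}} .
\]
After a unitary change of variables, every $f$ with $\|f\|=1$ and $\Pi_1f\ne0$ has this form. By \eqref{dist}, $d(f_g)^2=2-2(1+\|g\|^2)^{-1/2}$. So $d(f_g)$ is small exactly when $\|g\|$ is small, and then the two are comparable.

Write $x=|z_1|^2$ and $M_j=\int x^je^{\alpha x}d\nu_\alpha$. These moments satisfy
\begin{equation}\label{rec}
\alpha M_{j+1}=jM_{j-1}-(j-1)M_j\qquad(j\ge1).
\end{equation}
Indeed, if $\alpha=1$, then every $M_j$ equals $e$. If $\alpha>1$, then $M_j=(\alpha-1)\int_0^1x^je^{\alpha x}(1-x)^{\alpha-2}dx$, and \eqref{rec} follows by integrating the derivative of $x^je^{\alpha x}(1-x)^{\alpha-1}$ over $(0,1)$. In this case $M_j$ is strictly decreasing in $j$.

By \eqref{main}, $\cD_n$ embeds continuously in $L^r(\nu_\alpha)$ for every $r<\infty$. We use this below without comment.

\begin{lemma}\label{second}
For $g\in X$ with $\|g\|\le\frac12$,
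\begin{equation}\label{taylor}
J(f_g)=S_\alpha+q(g)+q_3(g)+q_4(g)+O(\|g\|^5),
\end{equation}
where $q_3$ and $q_4$ are bounded real homogeneous polynomials on $X$ of degrees $3$ and $4$, and
\[
q(g)=\alpha\int(1+\alpha x)e^{\alpha x}|g|^2d\nu_\alpha-\alpha M_1\|g\|^2 .
\]
Moreover, if $g=\varepsilon z_1^2+h$ with $\varepsilon\in\C$ and $h\perp z_1^2$, then $q(g)=q(h)\le-c\|h\|^2$.
\end{lemma}

\begin{proof}
We have $|f_g|^2=x+v$, where
\[
v=\frac{2\re(\bar z_1g)+|g|^2-x\|g\|^2}{1+\|g\|^2}.
\]
Every $L^r$ norm of $v$ with $r<\infty$ is $O(\|g\|)$. Also $|v|\le2+2|g|^2$, so $e^{\alpha|v|}$ is bounded in $L^2(\nu_\alpha)$ by \eqref{main}. Expanding $e^{\alpha v}$ to fourth order, with remainder at most $C|v|^5e^{\alpha|v|}$, gives an expansion of $J(f_g)$ with error $O(\|g\|^5)$. The functions $\bar z_1g$ and $(\bar z_1g)^2$ have mean zero under the rotations $z\mapsto e^{i\theta}z$, because $g$ contains only terms of degree at least two. So the linear term vanishes and the quadratic term is $q$.

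The form $q$ is diagonal in the monomials. By \eqref{rec},
\[
q(z_1^k)=\alpha(M_k+\alpha M_{k+1}-kM_1)=-\alpha\big(k(M_1-M_{k-1})+(k-2)M_k\big).
\]
Thus $q(z_1^2)=0$. For $k\ge3$ we get $q(z_1^k)\le-ck$, using $M_1-M_{k-1}\ge M_1-M_2>0$ if $\alpha>1$, and $M_k=e$ if $\alpha=1$. Finally, for $|\gamma|=k$, \eqref{mom} gives
\[
\frac1{\|z^\gamma\|^2}\int x^m|z^\gamma|^2d\nu_\alpha=\frac{(k-1)!\,(\gamma_1+1)_m}{(\alpha)_{k+m}} .
\]
This is nondecreasing in $\gamma_1$, and strictly increasing when $m\ge1$. The function $(1+\alpha x)e^{\alpha x}$ has positive Taylor coefficients, so $q(z^\gamma)/\|z^\gamma\|^2<q(z_1^k)/k$ unless $z^\gamma=z_1^k$. Since there are finitely many monomials of degree two, the last assertion follows.
\end{proof}

The degenerate direction is governed by the next proposition, which is proved in the Appendix.

\begin{proposition}\label{fourth}
Let $n=1$ and $g=\varepsilon z^2+h$, where $h=\sum_{k\ge3}b_kz^k$ and all coefficients are real. Put $\rho=(\varepsilon^4+\|h\|^2)^{1/4}$. As $\rho\to0$,
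\[
J(f_g)=S_\alpha-\alpha\,Q(b_3-\varepsilon^2,\varepsilon^2)+\sum_{k\ge4}q(z^k)\,b_k^2+O(\rho^5),
\]
where
\[
Q(\xi,\eta)=(3M_1-3M_2+M_3)\,\xi^2-\alpha M_3\,\xi\eta+\frac\alpha4M_2\,\eta^2 .
\]
If $\alpha>1$, then $Q$ is positive definite. If $\alpha=1$, then $Q(\xi,\eta)=e(\xi-\eta/2)^2$.
\end{proposition}

We also need the expansion of the Lebesgue term. Let
\[
I_p(f)=\int|f|^pd\nu_\alpha,\qquad m_p=I_p(z_1)=\frac{\Gamma(\alpha)\Gamma(1+p/2)}{\Gamma(\alpha+p/2)} .
\]

\begin{lemma}\label{lebesgue}
Let $1\le p<\infty$. For $g=\varepsilon z_1^2+h\in X$ with $h\perp z_1^2$ and $\|g\|\le1$,
\[
I_p(f_g)=m_p+\Lambda_p|\varepsilon|^2+O\big(\|h\|^2+\|g\|^{5/2}\big),\qquad
\Lambda_p=\frac{p\,m_p\,(p^2-2p-8\alpha)}{4(2\alpha+p)} .
\]
In particular, $\Lambda_p$ has the sign of $p-p_\alpha$.
\end{lemma}

\begin{proof}
Considering $|w|\le\frac12$ and $|w|>\frac12$ separately, we have for all $w\in\C$
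\[
|1+w|^p=1+p\re w+\frac{p^2}4|w|^2+\frac{p(p-2)}4\re w^2+O\big(|w|^{5/2}+|w|^{p+3/2}\big).
\]
Put $w=g/z_1$, multiply by $|z_1|^p$ and integrate. The error is at most $C|z_1|^{-3/2}(|g|^{5/2}+|g|^{p+3/2})$. Since $|z_1|^{-3/2}\in L^{5/4}(\nu_\alpha)$, H\"older's inequality shows that its integral is $O(\|g\|^{5/2})$, and that the other terms define bounded forms on $X$. The terms with $\re w$ and $\re w^2$ integrate to zero by rotation invariance. Taking the factor $(1+\|g\|^2)^{-p/2}$ into account, we find
\[
I_p(f_g)=m_p+\frac{p^2}4\int|z_1|^{p-2}|g|^2d\nu_\alpha-\frac p2\,m_p\|g\|^2+O(\|g\|^{5/2}).
\]
The quadratic form here is diagonal in the monomials. Its value at $z_1^2$ is $\frac{p^2}4m_{p+2}-p\,m_p$, which equals $\Lambda_p$ because $m_{p+2}=\frac{p+2}{2\alpha+p}\,m_p$.
\end{proof}

\subsection{Stability on the circle}

Here we use \eqref{ortho} for three functions to obtain a remainder in the inequality for one function. The lower bounds for eigenvalues in the proof are of Hersch-Payne-Schiffer type \cite{HPS}.

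\begin{proposition}\label{circle}
There is $c>0$ such that every $f\in\cD_1$ with $\|f\|=1$ satisfies
\[
\int_\T e^{|f|^2}d\sigma\le e-c\,d(f)^6 .
\]
\end{proposition}

\begin{proof}
By Fatou's lemma, applied to a subsequence of the normalized Taylor polynomials, we may assume that $f$ is a polynomial. Put
\[
Z=\int_\T e^{|f|^2}d\sigma,\qquad\delta=1-\log Z,\qquad d\mu=Z^{-1}e^{|f|^2}d\sigma .
\]
By \eqref{ortho}, $0\le\delta\le1$, and so $e-Z=e(1-e^{-\delta})\ge\delta$. It suffices to prove $d(f)\le C\delta^{1/6}$. Since $d(f)\le2$, we may assume that $\delta$ is small, and in particular that $\delta<\frac16$.

Define a positive compact operator $A$ on $\cD_1$ by $\langle Ag,h\rangle=\int g\bar h\,d\mu$. Let $\tau_1\ge\tau_2\ge\cdots$ be its eigenvalues, with orthonormal eigenfunctions $e_1,e_2,\dots$. Jensen's inequality for $\mu$ and \eqref{ortho} with $N=3$ give
\[
\tau_1+\tau_2+\tau_3-\langle Af,f\rangle\le\log\int e^{|e_1|^2+|e_2|^2+|e_3|^2-|f|^2}d\mu\le\frac{11}6-\log Z .
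\]
Equivalently,
\begin{equation}\label{three}
\big(\tau_1-\langle Af,f\rangle\big)+\Big(\tau_2-\frac12\Big)+\Big(\tau_3-\frac13\Big)\le\delta .
\end{equation}
For $k=1,2,3$, Lemma \ref{borsuk} gives a Blaschke product $B_k\in\cD_1$ of degree at most $k$ that is orthogonal to $e_1,\dots,e_{k-1}$. Since $|B_k|=1$ on $\T$,
\[
1=\langle AB_k,B_k\rangle\le\tau_k\deg B_k .
\]
Hence $\tau_k\ge1/k$, and each of the three terms in \eqref{three} lies in $[0,\delta]$. As $\delta<\frac16$, it also follows that $\deg B_2=2$ and $\deg B_3=3$.

Let $k\in\{2,3\}$. On the orthogonal complement of $e_1,\dots,e_{k-1}$ we have $0\le\tau_k-A\le1$. Therefore
\[
\|(\tau_k-A)B_k\|^2\le\langle(\tau_k-A)B_k,B_k\rangle=k\tau_k-1\le k\delta,
\]
and so $\|AB_k-\frac1kB_k\|\le C\sqrt\delta$. Take the inner product with $hB_k$, where $h$ is a polynomial with $h(0)=0$. By \eqref{blas},
\begin{equation}\label{quad}
\Big|\int h\,d\mu-\frac1k\sum_{B_k(w)=0}h(w)\Big|\le C\sqrt\delta\,\Big(\|h\|^2+\int_\T|h|^2|B_k'|\,d\sigma\Big)^{1/2},
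\end{equation}
where zeros are counted with multiplicity.

Let $0,a$ be the zeros of $B_2$, and let $0,w_1,w_2$ be those of $B_3$. For $h=z^j$ the last bracket in \eqref{quad} equals $j+k$. Comparing the cases $k=2$ and $k=3$, we obtain
\[
w_1^j+w_2^j=\frac32a^j+O(\sqrt\delta)\qquad(j=1,2,3).
\]
Substitute this in the identity
\[
2(w_1^3+w_2^3)=3(w_1+w_2)(w_1^2+w_2^2)-(w_1+w_2)^3 .
\]
The result is $3a^3=\frac{27}8a^3+O(\sqrt\delta)$, so $|a|\le C\delta^{1/6}$.

For small $\delta$ we thus have $|a|\le\frac12$. Then $|B_2'|\le4$ on $\T$, and $|h(a)|\le C|a|\,\|h\|$ by \eqref{bessel}. Now \eqref{quad} with $k=2$ gives
\[
\Big|\int h\,d\mu\Big|\le C\delta^{1/6}\|h\| .
\]
Any polynomial $g\in\cD_1$ can be written as $g=g'(0)z+zh$ with $h(0)=0$ and $\|h\|\le\|g\|$, and then $\langle g,Az-z\rangle=\int h\,d\mu$. Consequently $\|Az-z\|\le C\delta^{1/6}$.

Let $z^\perp$ and $f^\perp$ be the components of $z$ and $f$ orthogonal to $e_1$. Since $\tau_2\le\frac23$ and $\tau_1\ge1$,
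\[
\|z^\perp\|\le3\|Az-z\|\le C\delta^{1/6},\qquad\|f^\perp\|^2\le3\big(\tau_1-\langle Af,f\rangle\big)\le3\delta .
\]
So each of the unit vectors $z$ and $f$ is within $C\delta^{1/6}$ of a unimodular multiple of $e_1$. This gives $d(f)\le C\delta^{1/6}$.
\end{proof}

\subsection{Proofs of Theorems \ref{th3} and \ref{th4}}

\begin{proof}[Proof of Theorem \ref{th3}]
By Lemma \ref{reduce} we may assume that $n=1$ and that $f$ has nonnegative coefficients. We may also assume that $\|f\|=1$. Indeed, if $f=s\hat f$ with $\|\hat f\|=1$ and $0\le s\le1$, then $J(f)\le J(\hat f)$, and $J(f)\le S_\alpha^{s^2}\le S_\alpha-c(1-s)$ by Jensen's inequality, while $d(f)\le d(\hat f)+1-s$.

For $\alpha=1$ the estimate is Proposition \ref{circle}. Let $\alpha>1$. If $d(f)$ is bounded away from zero, it follows from Lemma \ref{gap} and \eqref{dist}. If $d(f)$ is small, then $f=f_g$ with $g$ as in Proposition \ref{fourth} and $\rho$ small. That proposition and Lemma \ref{second} give
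\[
S_\alpha-J(f)\ge c\rho^4-C\rho^5\ge\frac c2\rho^4 .
\]
Since $d(f)^2\le\|g\|^2=2\varepsilon^2+\|h\|^2\le3\rho^2$, the estimate follows.

We turn to optimality. For $\alpha>1$ take $g=\varepsilon z^2$. Then $d(f_g)$ is comparable to $|\varepsilon|$, and $S_\alpha-J(f_g)=O(\varepsilon^4)$ by Proposition \ref{fourth}. This example transfers to $\C^n$ by Lemma \ref{reduce}. For $\alpha=1$ take $g=\varepsilon z^2+\frac32\varepsilon^2z^3$. Again $d(f_g)$ is comparable to $|\varepsilon|$, and Proposition \ref{fourth} gives $e-J(f_g)=O(|\varepsilon|^5)$. The left side is a smooth function of $\varepsilon$, and the substitution $z\mapsto-z$ shows that it is even. Hence it is $O(\varepsilon^6)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Let $J_\lambda=J-\lambda I_p$. It is enough to consider functions $f$ with
\begin{equation}\label{compete}
\|f\|\le1,\qquad J_\lambda(f)\ge J_\lambda(z_1)=S_\alpha-\lambda m_p .
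\end{equation}
Since $I_p$ is bounded on the unit ball, such functions satisfy $S_\alpha-J(f)\le C|\lambda|$. By Theorem \ref{th3}, $d(f)\le C|\lambda|^{1/\kappa}$.

For small $|\lambda|$ there is therefore $\ell\in\cL$ with $\|f-\ell\|\le\frac12$. As $|f|^2\le2+2|f-\ell|^2$, \eqref{main} shows that $e^{\alpha|f|^2}$ is bounded in $L^2(\nu_\alpha)$, uniformly over \eqref{compete}. Take a maximizing sequence satisfying \eqref{compete}. By the compact embedding in $L^2(\nu_\alpha)$, a subsequence converges weakly in $\cD_n$ and $\nu_\alpha$-almost everywhere. By Vitali's theorem its limit is an extremal.

Suppose that $\lambda(p-p_\alpha)<0$, so that $\lambda\Lambda_p<0$. For $g=\varepsilon z_1^2$, Lemmas \ref{second} and \ref{lebesgue} give
\[
J_\lambda(f_g)-J_\lambda(z_1)=|\lambda\Lambda_p|\,|\varepsilon|^2+O(|\varepsilon|^{5/2}),
\]
which is positive for small $\varepsilon\ne0$. Since $J_\lambda$ is constant on $\cL$, this proves (2).

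Suppose now that $\lambda(p-p_\alpha)>0$, so that $\lambda\Lambda_p>0$, and let $f$ satisfy \eqref{compete}. After a unitary change of variables, $f=sf_g$ with $0<s\le1$, where $\|g\|\to0$ uniformly as $\lambda\to0$. For $\|g\|\le1$, \eqref{norms} gives
\[
J(f_g)-J(sf_g)\ge\alpha(1-s^2)\int|f_g|^2d\nu_\alpha\ge\frac{1-s}2,
\]
while $|I_p(f_g)-I_p(sf_g)|\le C(1-s)$. For small $|\lambda|$ it follows that
\begin{equation}\label{radial}
J_\lambda(f)\le J_\lambda(f_g)-\frac{1-s}4 .
\end{equation}
Write $g=\varepsilon z_1^2+h$ with $h\perp z_1^2$. Let $L>0$ be a constant, and assume that $L|\lambda|\le1$. Since $J(f_g)-S_\alpha\le0$, Lemma \ref{second} gives
\[
J(f_g)-S_\alpha\le L|\lambda|\big(J(f_g)-S_\alpha\big)\le L|\lambda|\big(-c\|h\|^2+C\|g\|^3\big).
\]
Together with Lemma \ref{lebesgue}, this yields
\[
J_\lambda(f_g)-J_\lambda(z_1)\le|\lambda|\Big(-|\Lambda_p|\,|\varepsilon|^2-(cL-C)\|h\|^2+CL\|g\|^3+C\|g\|^{5/2}\Big).
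\]
Fix $L$ with $cL-C\ge1$, and then take $\lambda_0$ small. The right side is then at most $-c'|\lambda|\,\|g\|^2$ for some $c'>0$. Comparing with \eqref{compete} and \eqref{radial}, we conclude that $s=1$ and $g=0$. Thus $f\in\cL$, which proves (1).
\end{proof}

\section{Appendix}

Here we carry out the expansion used in Section 4.

\begin{proof}[Proof of Proposition \ref{fourth}]
We have $|\varepsilon|\le\rho$ and $\|h\|\le\rho^2$. Up to $O(\rho^5)$, the terms $q_3$ and $q_4$ in \eqref{taylor} contribute only multiples of $\varepsilon^3$ and $\varepsilon^4$, and $\varepsilon^2$ times a bounded linear functional of $h$. The function $J(f_g)$ is invariant under $g(z)\mapsto e^{-i\theta}g(e^{i\theta}z)$, which multiplies the coefficient of $z^k$ by $e^{i(k-1)\theta}$. Hence the $\varepsilon^3$ term vanishes, and the linear functional involves only $b:=b_3$. Since $q$ is diagonal,
\[
J(f_g)=J(f_{\varepsilon z^2+bz^3})+\sum_{k\ge4}q(z^k)\,b_k^2+O(\rho^5).
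\]

It remains to treat $g=\varepsilon z^2+bz^3$. Put $y=\alpha x=\alpha|z|^2$. Then $\alpha|f_g|^2=sy\,|1+\varepsilon z+bz^2|^2$, where
\[
s=(1+2\varepsilon^2+3b^2)^{-1}=1-2\varepsilon^2-3b^2+4\varepsilon^4+O(\rho^6).
\]
By Parseval's identity, the mean of $|1+\varepsilon z+bz^2|^{2m}$ over the circle $|z|^2=x$ is
\[
1+m^2\varepsilon^2x+\Big(mb+\frac{m(m-1)}2\varepsilon^2\Big)^2x^2+O(9^m\rho^6).
\]
Multiply by $(sy)^m/m!$ and sum over $m$. Up to $O(\rho^6)$, the mean of $e^{\alpha|f_g|^2}$ over this circle is
\begin{align*}
&e^{sy}\big(1+\varepsilon^2x(sy+s^2y^2)\big)\\
&\qquad+e^yx^2\Big(b^2(y+y^2)+b\varepsilon^2(2y^2+y^3)+\frac{\varepsilon^4}4(2y^2+4y^3+y^4)\Big).
\end{align*}
To the same precision, the first line equals
\[
e^y\Big(1+\varepsilon^2\big(x(y+y^2)-2y\big)-3b^2y+\varepsilon^4\big(4y+2y^2-2x(y+3y^2+y^3)\big)\Big).
\]
Integrating against $\nu_\alpha$, we obtain
\[
J(f_g)=S_\alpha+\alpha\big(A_1\varepsilon^2+A_2b^2+A_3b\varepsilon^2+A_4\varepsilon^4\big)+O(\rho^6),
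\]
where
\begin{align*}
A_1&=-2M_1+M_2+\alpha M_3,\\
A_2&=-3M_1+M_3+\alpha M_4,\\
A_3&=2\alpha M_4+\alpha^2M_5,\\
A_4&=4M_1+2\alpha M_2-2M_2-6\alpha M_3-2\alpha^2M_4+\tfrac12\alpha M_4+\alpha^2M_5+\tfrac14\alpha^3M_6 .
\end{align*}
The relations \eqref{rec} for $j=2,\dots,5$ are
\begin{align*}
\alpha M_3&=2M_1-M_2,&\alpha M_4&=3M_2-2M_3,\\
\alpha M_5&=4M_3-3M_4,&\alpha M_6&=5M_4-4M_5 .
\end{align*}
With $P=3M_1-3M_2+M_3>0$, they give
\[
A_1=0,\qquad A_2=-P,\qquad A_3=2P+\alpha M_3,\qquad A_4=-P-\alpha M_3-\frac\alpha4M_2 .
\]
Therefore $A_2b^2+A_3b\varepsilon^2+A_4\varepsilon^4=-Q(b-\varepsilon^2,\varepsilon^2)$, as claimed.

Finally, four times the determinant of $Q$ equals
\[
\alpha PM_2-\alpha^2M_3^2=\alpha\big(PM_2-M_3(2M_1-M_2)\big)=\alpha(M_1-M_2)(3M_2-2M_3).
\]
For $\alpha>1$ this is positive, because $M_1>M_2>M_3>0$. For $\alpha=1$ all the $M_j$ equal $e$, and $Q(\xi,\eta)=e(\xi-\eta/2)^2$.
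\end{proof}

\end{document}
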